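\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\cl}{{\mathcal L}}
\newcommand{\cm}{{\mathcal M}}
\newcommand{\cn}{{\mathcal N}}
\newcommand{\cp}{{\mathcal P}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\bl}{\operatorname{Bl}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\al}{\alpha}
\newcommand{\up}{\rightsquigarrow}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{Birational classification of semilattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the weak and the strong factorization problem for the
combinatorial blowups of Feichtner and Kozlov. Two finite
meet-semilattices are connected by blowups and blowdowns if and only if
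their order complexes have the same simple homotopy type. Strong
factorization fails, but only by a bounded amount: three strong
factorizations always suffice, whatever the size and the rank of the
semilattices, and two do not.

The classification persists within the class of atomic semilattices, as
long as no atom is maximal. As applications we classify the intersection
semilattices of essential projective hyperplane arrangements, and we show
that equivalence under blowups is undecidable.
\end{abstract}

\maketitle

\section{Introduction}

Feichtner \& Kozlov~\cite{FK} defined the {\em combinatorial blowup\/} of
a meet-semilattice at an arbitrary element. This one operation records the
change of incidences in a step of the De Concini-Procesi model construction
and in a stellar subdivision of a fan. Their main theorem is a resolution
theorem: blowing up a building set produces the face poset of a simplicial
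complex.

After resolution comes factorization. The {\em weak\/} problem asks which
objects are connected by blowups and blowdowns. The {\em strong\/} problem
asks whether all blowups can be done first. For smooth complete varieties
in characteristic zero the weak problem is solved in~\cite{AKMW}. The
strong problem for smooth toric varieties is Oda's conjecture. It was
recently proved in dimension three by Tschinkel \& Zhang~\cite{TZ}, and in
a weighted form in all dimensions by Adiprasito \& Pak~\cite{AP}.

Our Main Theorem~\ref{thm_main} answers both questions for semilattices.
The simple homotopy type of the order complex is a complete invariant for
the weak problem. The strong problem has a negative answer, but any chain
of blowups and blowdowns can be replaced by one of the shape
\[
\text{up, down, up, down, up, down,}
\]
each word standing for a sequence of moves in one direction. In general,
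none of the three pairs can be saved.

The closest earlier results concern blowups that come from building sets.
Feichtner \& M\"uller~\cite{FM} determined the homotopy type of nested set
complexes and, in the atomic case, related them by stellar subdivisions;
see also \v{C}uki\'c \& Delucchi~\cite{CD}, and Kozlov~\cite{Ko} for simple
homotopy types of complexes attached to lattices. Such blowups never change
the PL type. We show that arbitrary blowups can pass from a complex to its
regular neighborhood. Simple homotopy types have been described before by
other moves on posets~\cite{BM}, and they are known invariants of boundary
complexes of varieties~\cite{Pa}.

We do not settle Oda's conjecture in dimension four or higher. Our theorems
concern abstract incidence structures, whereas that conjecture also
prescribes the lattice vectors on the rays.

The paper is organized as follows.

\noindent{\bf Section 2.}
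We fix terminology, state the results we quote, and determine what a single
blowup does to the order complex.

\noindent{\bf Section 3.}
We construct a semilattice that blows up both to a given complex and to its
regular neighborhood, and we prove the Main Theorem.

\noindent{\bf Section 4.}
The semilattices of arrangements and fans are atomic. We prove weak
factorization within this class and work out several instances.

\noindent{\bf Section 5.}
We indicate what remains open.

\section{The topology of combinatorial blowups}

\subsection{Terminology And Quoted Results}\label{ssect_quoted}

A {\em semilattice\/} is a finite meet-semilattice with at least two
elements. Its minimum is $\hat0$, and a subset has a join as soon as it has
an upper bound. We write $B_n$ for the boolean lattice of rank~$n$. For a
poset $P$ with minimum $\hat0$, we let $\Delta(P)$ be the order complex of
$P\setminus\{\hat0\}$; a maximum, if there is one, is {\em not\/} removed.
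Simplicial complexes are finite. The face poset $\cf(K)$ includes the empty
face, and $\sd K=\Delta(\cf(K))$ is the barycentric subdivision.

\begin{df}[\cite{FK}]
Let $\cl$ be a semilattice and $\hat0\neq\al\in\cl$. The {\bf blowup}
$\bl_\al\cl$ consists of the elements $y\in\cl$ with $y\not\geq\al$,
together with a symbol $[\al,y]$ for each such $y$ for which $y\vee\al$
exists. Its order relations are
\[
z\leq y,\qquad z\leq[\al,y],\qquad [\al,z]\leq[\al,y],
\qquad\text{for } z\leq y \text{ in }\cl .
\]
\end{df}

This is again a semilattice. Its atoms are $[\al,\hat0]$ and the atoms
of~$\cl$ different from~$\al$. In particular, a blowup never decreases the
number of atoms. The blowup of $\cf(K)$ at a face $\sigma$ is the face
poset of the stellar subdivision of $K$ at~$\sigma$.

\begin{df}
We write $\cl\up\cm$ if $\cm$ is isomorphic to the result of a possibly
empty sequence of blowups of~$\cl$. Two semilattices $\cl$, $\cm$ differ by
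a {\bf strong step} if $\cl\up\cn$ and $\cm\up\cn$ for some~$\cn$. They are
{\bf equivalent} if they are connected by finitely many strong steps.
\end{df}

Recall from~\cite{FK} that $\mathcal G\subseteq\cl\setminus\{\hat0\}$ is a
{\em building set\/} if for each $x\neq\hat0$, with $x_1,\dots,x_k$ the
maximal elements of $\mathcal G$ below~$x$, there is an isomorphism
$\prod_j[\hat0,x_j]\to[\hat0,x]$ that sends the top of the $j$-th factor
to~$x_j$. We call a blowup {\em admissible\/} if its center is a maximal
element of some building set. Every blowup of $\cf(K)$ is admissible, since
the vertices together with any one face form a building set.

A nonempty face $\sigma$ of a complex is {\em free\/} if it is properly
contained in exactly one face~$\tau$. Removing $\sigma$ and $\tau$ is an
{\em elementary collapse\/}, and the inverse operation is an
{\em elementary expansion}. Two complexes have the same {\em simple homotopy
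type\/} if, up to isomorphism, they are connected by such moves. By
Whitehead's theory this holds if and only if there is a homotopy
equivalence with zero torsion between them~\cite{Wh1,Wh2,Co}.

We use the following five results.

\begin{itemize}
\item[(A)] \cite[Prop.~3.3, Thm.~3.4]{FK}, for the maximal building set:
Every semilattice $\cl$ is transformed into $\cf(\Delta(\cl))$ by a
sequence of admissible blowups.
\item[(B)] \cite{AP}: PL homeomorphic simplicial complexes have isomorphic
iterated stellar subdivisions.
\item[(C)] \cite{Ba}: An order-preserving map $f\colon P\to Q$ of finite
posets with all $f^{-1}(Q_{\leq q})$ contractible induces a simple homotopy
equivalence of order complexes.
\item[(D)] \cite[Ch.~3]{RS}: Any two regular neighborhoods of a compact
subpolyhedron of a PL sphere are PL homeomorphic. If $X$ collapses to~$Y$,
then a regular neighborhood of~$X$ is one of~$Y$.
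\item[(E)] \cite[Prop.~1.9]{Qu}: For posets $P$, $Q$ with minima,
$\Delta(P\times Q)$ is a subdivision of the join $\Delta(P)*\Delta(Q)$,
with $(p,q)$ at the midpoint of the edge $pq$ when $p,q\neq\hat0$. This is
compatible with passing to subposets that contain the minima.
\end{itemize}

\subsection{Arbitrary Blowups}

\begin{prop}\label{prop_simple}
The complexes $\Delta(\bl_\al\cl)$ and $\Delta(\cl)$ have the same simple
homotopy type.
\end{prop}

\begin{proof}
Setting $\pi(y)=y$ and $\pi([\al,y])=\al\vee y$ defines an order-preserving
map from $\bl_\al\cl\setminus\{\hat0\}$ to $\cl\setminus\{\hat0\}$. For
$x\neq\hat0$, let $Q$ be the preimage of the interval $(\hat0,x]$.

If $x\not\geq\al$, then $Q=(\hat0,x]$ has a maximum. If $x\geq\al$, put
$J=\{y\leq x\mid y\not\geq\al\}$. Then $Q$ consists of the nonzero $y\in J$
and of all $[\al,y]$ with $y\in J$. The order-preserving map $r\colon Q\to Q$
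that sends $y$ and $[\al,y]$ to $[\al,y]$ satisfies
$q\leq r(q)\geq[\al,\hat0]$ for all $q\in Q$. So $Q$ is contractible in
both cases, and (C) applies.
\end{proof}

\begin{expl}\label{expl_pi3}
Consider the partition lattice $\Pi_3$, with atoms $a,b,c$. Blowing up the
top element gives the face poset of a tripod. Blowing up $a$ gives the face
poset of a path with two edges. Further blowups only subdivide these two
graphs, so the two face posets have no common blowup. Thus strong
factorization fails, even for atomic semilattices.
\end{expl}

\subsection{Blowups From Building Sets}

For comparison, we record that nothing of this kind happens for admissible
blowups. The topological content of the next statement is essentially that
of~\cite{FM,CD}, combined with~(B).

\begin{prop}
For semilattices $\cl$ and $\cm$ the following are equivalent:
\begin{enumerate}
\item[(1)] they are connected by admissible blowups and their inverses;
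\item[(2)] $\Delta(\cl)$ and $\Delta(\cm)$ are PL homeomorphic;
\item[(3)] they become isomorphic after sequences of admissible blowups.
\end{enumerate}
\end{prop}

\begin{proof}
(2)$\Rightarrow$(3) follows from (A) and (B), and (3)$\Rightarrow$(1) is
clear.

(1)$\Rightarrow$(2): Let $\al$ be maximal in a building set of~$\cl$. Put
\[
S=\{y\in\cl\mid y\vee\al\text{ exists}\},\qquad
J=S\setminus\cl_{\geq\al},\qquad C=\{z\in S\mid z\wedge\al=\hat0\}.
\]
For every $x\geq\al$, the interval $[\hat0,\al]$ is a direct factor of
$[\hat0,x]$. The coordinates of $y\leq x$ are $y\wedge\al$ and the greatest
element of $C$ below~$y$, so they do not depend on~$x$. Hence the join map
$[\hat0,\al]\times C\to S$ is an isomorphism, and it carries
$[\hat0,\al)\times C$ onto~$J$.

The complexes $\Delta(\cl)$ and $\Delta(\bl_\al\cl)$ arise from
$\Delta(\cl\setminus\cl_{\geq\al})$ by attaching $\Delta(S)$ and
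$\Delta(J\times B_1)$, respectively, along $\Delta(J)$. By (E), each of the
two attached pieces is PL homeomorphic to the cone over $\Delta(J)$ by a
map that fixes $\Delta(J)$.
\end{proof}

\section{Sequences of blowups and blowdowns}

\subsection{Semilattices With A Simplicial Core}

Both the upper and the lower bound in the Main Theorem come from one class
of semilattices.

\begin{df}
Let $\Gamma(\cl)$ be the simplicial complex of those sets of atoms that
have a join in~$\cl$. We say that $\cl$ has a {\bf simplicial core} if, for
every $S\in\Gamma(\cl)$, the interval $[\hat0,\bigvee S]$ is a boolean
lattice whose set of atoms is~$S$. In this case $\Gamma(\cl)$ is called the
{\bf core} of~$\cl$.
\end{df}

The face poset $\cf(K)$ has simplicial core~$K$. A semilattice with only
one atom has a point as simplicial core. No condition is imposed on
intervals below elements that are not joins of atoms.

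\begin{prop}\label{prop_core}
Let $\cl$ have a simplicial core $\Gamma$, let $\al\neq\hat0$, and put
$e=[\al,\hat0]$. Then $\bl_\al\cl$ has a simplicial core $\Gamma'$, and the
following holds.
\begin{enumerate}
\item[(1)] If $\al=\bigvee A$ with $A\in\Gamma$, then $\Gamma'$ is the
stellar subdivision of $\Gamma$ at~$A$.
\item[(2)] If $\al$ is not a join of atoms, then $\Gamma'$ has a free face.
\end{enumerate}
\end{prop}

\begin{proof}
Let $S$ be a set of atoms of $\cl$ different from~$\al$. It has an upper
bound in $\bl_\al\cl$ if and only if $S\in\Gamma$ and
$\bigvee S\not\geq\al$. Its join is then $\bigvee S$, and the interval below
this element is the same as in~$\cl$. The set $S\cup\{e\}$ has an upper bound
if and only if, in addition, $\al\vee\bigvee S$ exists in~$\cl$. Its join is
then $[\al,\bigvee S]$, with lower interval $[\hat0,\bigvee S]\times B_1$.
So $\bl_\al\cl$ has a simplicial core.

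(1) Here $\bigvee S\not\geq\al$ means $A\not\subseteq S$, and
$\al\vee\bigvee S$ exists if and only if $A\cup S\in\Gamma$. The faces just
listed are therefore those of the stellar subdivision.

(2) Every element below a join of atoms is itself a join of atoms, so
$\bigvee S\not\geq\al$ for all $S\in\Gamma$. Thus
\[
\Gamma'=\Gamma\cup(e*C),\qquad
C=\{S\in\Gamma\mid \al\vee\textstyle\bigvee S\text{ exists}\}.
\]
Choose an atom $a\leq\al$. If $S\in C$, then $S\cup\{a\}\in C$. Let $S$ be
a maximal face of~$C$; it contains~$a$. If $S'\in C$ contains
$S\setminus\{a\}$, then $S'\cup\{a\}=S$ by maximality. Hence the only face
of $\Gamma'$ that properly contains $(S\setminus\{a\})\cup\{e\}$ is
$S\cup\{e\}$.
\end{proof}

\begin{prop}\label{prop_atoms}
If $\cl$ has a simplicial core $\Gamma$, then $\cl\up\cf(\Gamma)$.
\end{prop}

\begin{proof}
Let $a_1,\dots,a_n$ be the atoms of $\cl_0=\cl$, and put
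$\cl_k=\bl_{a_k}\cl_{k-1}$. By Proposition~\ref{prop_core}(1), each $\cl_k$
has a simplicial core isomorphic to~$\Gamma$.

We claim that an element of $\cl_k$ that is not a join of atoms lies above
some $a_j$ with $j>k$. This is clear for $k=0$. For $k>0$, such an element
is $y$ or $[a_k,y]$, where $y\in\cl_{k-1}$ and $y\not\geq a_k$. If $y$ were
the join of a set $S$ of atoms of $\cl_{k-1}$, our element would be the join
in $\cl_k$ of $S$ or of $S\cup\{[a_k,\hat0]\}$. So by induction $y\geq a_j$
for some $j\geq k$, and $j=k$ is excluded. This proves the claim.

For $k=n$ it says that all elements of $\cl_n$ are joins of atoms. Hence
$\cl_n$ is the face poset of its core.
\end{proof}

\subsection{The Neighborhood Semilattice}

A semilattice with a simplicial core now has two resolutions: its core, by
Proposition~\ref{prop_atoms}, and its order complex, by~(A). We arrange for
the second to be a regular neighborhood of the first.

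\begin{prop}\label{prop_nbhd}
Let $K$ be a nonempty subcomplex of a triangulated PL sphere~$T$. Let
$\cp(K)$ consist of the empty face and of all faces of $\sd T$ that have a
vertex in $\sd K$, ordered by inclusion. Then:
\begin{enumerate}
\item[(1)] $\cp(K)$ is a semilattice with simplicial core $\sd K$;
\item[(2)] $\Delta(\cp(K))$ triangulates a regular neighborhood of $|K|$
in~$|T|$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The meet of $\sigma$ and $\tau$ is $\sigma\cap\tau$ if this face has a
vertex in $\sd K$, and it is the empty face otherwise. The atoms are the
vertices of $\sd K$. A set of atoms has a join exactly when it is a face of
$\sd T$. Since $\sd K$ is an induced subcomplex of $\sd T$, this means that
it is a face of $\sd K$. All subsets of such a face belong to $\cp(K)$.

(2) Consider the simplicial neighborhood of $\sd^2K$ in $\sd^2T$, that is,
the simplices meeting $|K|$ together with their faces. It is a regular
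neighborhood, being a derived neighborhood of an induced subcomplex. A
simplex of $\sd^2T$ is a chain $\tau_0\subset\dots\subset\tau_k$ of nonempty
faces of $\sd T$. It meets $|K|$ if and only if $\tau_0\in\sd K$. So it is a
face of a simplex meeting $|K|$ if and only if $\tau_0$ has a vertex in
$\sd K$. These chains are precisely the simplices of $\Delta(\cp(K))$.
\end{proof}

\subsection{The Factorization Theorem}

\begin{thm}[Main Theorem]\label{thm_main}
For semilattices $\cl$ and $\cm$ the following are equivalent:
\begin{enumerate}
\item[(1)] $\cl$ and $\cm$ are connected by blowups and blowdowns;
\item[(2)] $\Delta(\cl)$ and $\Delta(\cm)$ have the same simple homotopy
type;
\item[(3)] $\cl$ and $\cm$ are connected by three strong steps.
\end{enumerate}
In {\rm(3)}, three cannot be replaced by two.
\end{thm}

\begin{proof}
(3)$\Rightarrow$(1) is clear, and (1)$\Rightarrow$(2) is
Proposition~\ref{prop_simple}.

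(2)$\Rightarrow$(3): Choose complexes $K_0,\dots,K_m$ with
$K_0=\Delta(\cl)$ and $K_m\cong\Delta(\cm)$, such that consecutive ones
differ by an elementary collapse or expansion. Let $T$ be the boundary of a
simplex whose vertex set properly contains the union of the vertex sets of
the~$K_i$. All $K_i$ are subcomplexes of~$T$. By (D), the regular
neighborhoods of $|K_i|$ and $|K_{i+1}|$ in $|T|$ are PL homeomorphic.

Put $\cp=\cp(K_0)$ and $\cp'=\cp(K_m)$. By
Proposition~\ref{prop_nbhd}(2), the complexes $\Delta(\cp)$ and
$\Delta(\cp')$ are PL homeomorphic. By (B), they have, up to isomorphism, a
common iterated stellar subdivision~$Z$. Using (A) and
Propositions~\ref{prop_atoms} and~\ref{prop_nbhd}(1), we obtain
\[
\begin{array}{lcl}
\cl\up\cf(K_0)\up\cf(\sd K_0) &\text{ and }& \cp\up\cf(\sd K_0),\\[2pt]
\cp\up\cf(\Delta(\cp))\up\cf(Z) &\text{ and }&
   \cp'\up\cf(\Delta(\cp'))\up\cf(Z),\\[2pt]
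\cp'\up\cf(\sd K_m) &\text{ and }& \cm\up\cf(K_m)\up\cf(\sd K_m).
\end{array}
\]
These lines are strong steps from $\cl$ to $\cp$, from $\cp$ to $\cp'$, and
from $\cp'$ to~$\cm$.

{\em Two steps do not suffice.} Let $D$ be a triangulation of the dunce
hat~\cite{Ze}. It is contractible, so it has the simple homotopy type of a
point. Hence $\cf(D)$ is equivalent to~$B_1$. The link of a point of $|D|$
is a circle, a theta graph, or two circles joined by an arc. Thus $|D|$ has
nonzero local homology at every point. Local homology vanishes at an
interior point of a free face, so no complex homeomorphic to $|D|$ has a
free face.

Suppose that some $\cn$ differs by a strong step both from $B_1$ and from
$\cf(D)$. The only blowup of $B_1$ is $B_1$, so $\cn\up B_1$. Blowups do not
decrease the number of atoms. Therefore $\cn$ has a single atom, and a point
is its simplicial core.

On the other hand, $\cn\up\cf(D')$ for a subdivision $D'$ of~$D$. By
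Proposition~\ref{prop_core}, all semilattices in this sequence have
simplicial cores, the first being a point and the last being~$D'$. Blowups
of type~(1) preserve the homeomorphism type of the core, so a blowup of
type~(2) must occur. The core obtained from the last such blowup has a free
face and is homeomorphic to~$|D|$. This is a contradiction.
\end{proof}

\section{Atomic semilattices and instances of the classification}

\subsection{Factorization Through Atomic Semilattices}

A semilattice is {\em atomic\/} if each element is a join of atoms. Blowups
preserve this property. The semilattices $\cp(K)$ are in general not
atomic, so we need a different construction to stay within the class.

We write $\cl\approx\cm$ if $\cl$ and $\cm$ are connected by blowups and
blowdowns through atomic semilattices. For complexes, $K\approx K'$ stands
for $\cf(K)\approx\cf(K')$.

\begin{lm}\label{lm_link}
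Let $v$ be a vertex of a complex $K$, with link~$A$. Let $C$ be a proper
subcomplex of~$A$, where $C=\{\emptyset\}$ is allowed, and let $w$ be a new
vertex. Then $K\approx K\cup(v*w*C)$.
\end{lm}

\begin{proof}
Write $K=K_0\cup(v*A)$, where $K_0$ consists of the faces not
containing~$v$. Perform stellar subdivisions at all faces in
$K_0\setminus A$, in order of decreasing dimension, both in $K$ and in
$K\cup(v*w*C)$. This affects neither $v*A$ nor $v*w*C$. We may therefore
assume that $A$ is an induced subcomplex of~$K_0$.

Then $B=A\cup(w*C)$ is an induced subcomplex of $K_1=K_0\cup(w*C)$. Let
$\cn$ arise from $\cf(K_1)$ by adding a maximal element $t$ that lies above
exactly the faces of~$B$. This is a semilattice: the meet of $t$ and a face
$\sigma$ is the set of vertices of $\sigma$ that belong to~$B$. Since
$C\neq A$, the vertex set of $B$ is not a face of~$K_1$. Its only upper
bound in $\cn$ is thus~$t$, and $\cn$ is atomic.

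We blow up $\cn$ in two ways. The faces that have a join with $t$ are those
of~$B$. Calling the new atom $v$, we get
\[
\bl_t\cn\;\cong\;\cf(K_1\cup(v*B))\;=\;\cf(K\cup(v*w*C)).
\]
The elements not above $w$ are the faces of~$K_0$. Such a face $\sigma$ has
a join with $w$ if and only if $\sigma\in C$ or $\sigma\leq t$, that is, if
and only if $\sigma\in A$. Again calling the new atom $v$, we get
\[
\bl_w\cn\;\cong\;\cf(K_0\cup(v*A))\;=\;\cf(K).\qedhere
\]
\end{proof}

\begin{lm}\label{lm_exp}
Let $K'=K\cup\{\sigma,\sigma\cup\{v\}\}$ be an elementary expansion of~$K$.
If $v$ is not an isolated vertex of~$K$, then $K\approx K'$.
\end{lm}

\begin{proof}
Attach an edge $vu$, with $u$ a new vertex, to both $K$ and~$K'$. By
Lemma~\ref{lm_link} with $C=\{\emptyset\}$, this does not change their
classes under~$\approx$. So we may assume that the boundary $\partial\sigma$
is a proper subcomplex of the link of $v$ in~$K$. Now
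Lemma~\ref{lm_link} gives $K\approx K\cup(v*w*\partial\sigma)$, and the
latter complex is the stellar subdivision of $K'$ at~$\sigma$.
\end{proof}

\begin{thm}\label{thm_atomic}
Let $\cl$ and $\cm$ be atomic semilattices in which no atom is a maximal
element. Then $\cl\approx\cm$ if and only if $\Delta(\cl)$ and $\Delta(\cm)$
have the same simple homotopy type.
\end{thm}

\begin{proof}
The condition is necessary by Proposition~\ref{prop_simple}. Conversely,
choose $K_0,\dots,K_m$ as in the proof of Theorem~\ref{thm_main}. By (A), it
is enough to show that $K_0\approx K_m$.

Let $K_i^+$ arise from $K_i$ by attaching a new pendant edge to each
isolated vertex. The assumption on atoms says that $K_0^+=K_0$ and
$K_m^+=K_m$. Consider two consecutive complexes, and call them $K$ and
$K'=K\cup\{\sigma,\sigma\cup\{v\}\}$. If $v$ is isolated in~$K$, then
$\sigma$ is a new vertex and $K^+\cong(K')^+$. Otherwise $K$ and $K'$ have
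the same isolated vertices, and Lemma~\ref{lm_exp} gives
$K^+\approx(K')^+$.
\end{proof}

\begin{rem}
The assumption on atoms cannot be dropped. The lattice $B_1$ is the only
atomic semilattice with one atom, and it is its own only blowup. So it forms
a class of $\approx$ by itself, although $\Delta(B_1)$ and $\Delta(B_2)$
have the same simple homotopy type.
\end{rem}

\subsection{Arrangements, Torsion, And Decidability}

The order complex of a lattice is a cone. By the Main Theorem, any two
lattices are therefore connected by three strong steps. More is retained
when the top element is removed, as it is in the intersection semilattice of
an essential projective arrangement.

\begin{cor}
Let $L$ and $M$ be geometric lattices of rank at least~$3$. The semilattices
$L\setminus\{\hat1\}$ and $M\setminus\{\hat1\}$ are equivalent if and only
if $L$ and $M$ have the same rank and the same M\"obius number
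$\mu(\hat0,\hat1)$. In this case they are connected by three strong steps,
and they are also connected through atomic semilattices.
\end{cor}

\begin{proof}
If $L$ has rank $r$, then $\Delta(L\setminus\{\hat1\})$ is homotopy
equivalent to a wedge of $|\mu(\hat0,\hat1)|>0$ spheres of dimension $r-2$,
and $\mu(\hat0,\hat1)$ has sign $(-1)^r$; see~\cite{Bj}. The fundamental
group is free, possibly trivial, so its Whitehead group vanishes~\cite{Co}.
Hence homotopy type and simple homotopy type agree for these complexes. Now
apply Theorems~\ref{thm_main} and~\ref{thm_atomic}.
\end{proof}

\begin{expl}
In general the homotopy type is not enough. The lens spaces $L(7,1)$ and
$L(7,2)$ are homotopy equivalent, but their simple homotopy types
differ~\cite{Co}. The face posets of their triangulations are not
equivalent.
\end{expl}

\begin{cor}
No algorithm decides whether a given semilattice is equivalent to~$B_1$.
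Consequently, the sizes of the semilattices needed in
Theorem~{\rm\ref{thm_main}(3)} admit no computable bound in terms of the
sizes of $\cl$ and~$\cm$.
\end{cor}

\begin{proof}
By the Main Theorem, $\cf(K)$ is equivalent to $B_1$ if and only if $K$ is
contractible. Contractibility of finite complexes is undecidable, as a
consequence of a theorem of Novikov; see the appendix of~\cite{Ta}. A
computable bound would allow us to decide it by exhaustive search.
\end{proof}

\section{An outlook}

\subsection{The number of steps in the atomic case}
The factorization in Theorem~\ref{thm_atomic} follows a formal deformation
one move at a time. We do not know whether an absolute number of strong
steps suffices when all intermediate semilattices have to be atomic.
Example~\ref{expl_pi3} shows that one step does not.

\subsection{Smooth fans}
The face posets of complete fans of one dimension all have PL homeomorphic
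order complexes, so any two of them differ by a single strong step. An
obstruction to Oda's conjecture can therefore not be read off from incidence
combinatorics. Our way of shortening factorizations does not transfer to
smooth fans either, since passing to a regular neighborhood raises the
dimension.

\end{document}
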